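\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ppad}{\textup{\textsf{PPAD}}\xspace}
\newcommand{\pcircuit}{\textup{\textsc{Pure-Circuit}}\xspace}
\newcommand{\eol}{\textup{\textsc{End-of-Line}}\xspace}
\newcommand{\ssperner}{\textup{\textsc{StrongSperner}}\xspace}
\newcommand{\PURE}{\textup{\textsf{PURIFY}}\xspace}
\newcommand{\NOR}{\textup{\textsf{NOR}}\xspace}
\newcommand{\MAJ}{\textup{\textsf{MAJ}}\xspace}
\newcommand{\NAE}{\textup{\textsf{NAE}}\xspace}

\title{\pcircuit:\\ A Short Proof of \ppad-Completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \pcircuit problem of Deligkas, Fearnley, Hollender, and Melissourgos is a standard source of inapproximability results for \ppad. Their proof that it is \ppad-complete relies on the hardness of a high-dimensional Sperner problem, and combines polynomially many copies of a labeling circuit by means of sorting networks.

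We give a short proof that starts from \eol and uses no earlier hardness result. A counting formula, taken modulo $8$, turns the \eol graph into a labeling of a square grid. Two nodes of the \pcircuit instance select a cell of this grid through a Gray code, and two majority votes feed the labels of the cell back to these nodes. The number of gates is linear in the size of the \eol instance.
\end{abstract}

\section{Introduction}

The class \ppad consists of the search problems that reduce to \eol~\cite{Pap94}. It captures the complexity of computing Nash equilibria~\cite{DGP09,CDT09}, and Rubinstein~\cite{Rub18} showed that in games with many players the hardness persists for some small constant error. To obtain large constants, Deligkas, Fearnley, Hollender, and Melissourgos~\cite{DFHM24} introduced \pcircuit, a constraint problem with three values and two types of gate. They proved that it is \ppad-complete and derived several tight inapproximability results from this theorem.

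Their hardness proof has two layers. The first, which they cite, is the hardness of \ssperner, a labeling problem on a grid of high dimension and small width. Daskalakis, Skoulakis, and Zampetakis~\cite{DSZ21} derived it from Rubinstein's hard Brouwer functions~\cite{Rub16}. As noted in~\cite{DFHM24}, one can instead draw the \eol graph in the plane~\cite{CD09} and then apply a snake embedding~\cite{CDT09}. The second layer reduces \ssperner to \pcircuit. It copies a grid point many times, evaluates the labels on all copies, sorts the results, and feeds selected entries back to the point.

\paragraph{Our contribution.}
We prove the same theorem by a direct reduction from \eol. The argument replaces both layers and consists of four short lemmas. The table compares the two proofs, where $d$ and $W$ are the dimension and width of the \ssperner grid.

\begin{center}
\begin{tabular}{l|l|l}
 & Proof in~\cite{DFHM24} & This proof \\ \hline
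Hardness result assumed & \ssperner & none \\
Dimension of the grid & $d$ (polynomial) & $2$ \\
Evaluations of each label & $3dW^2$ & $5$ \\
Feedback & $d$ sorting networks, then selection & $2$ majority votes
\end{tabular}
\end{center}

\paragraph{Related work.}
We take from~\cite{DFHM24} the plan of evaluating labels on purified copies of a point and feeding them back, the basic gate simulations, and the membership argument. Outvoting a few faulty evaluations goes back to the averaging step of~\cite{DGP09}. Our Voting Lemma is a form of hazard-free computation~\cite{IKL19}, and Friedrichs, F\"ugger, and Lenzen~\cite{FFL18} obtain the analogous statement with masking registers in place of \PURE gates. Representing a number by a Gray code with at most one undefined digit is an idea used by Tsuiki~\cite{Tsu02} and in~\cite{FFL18}. The folding that produces this code is also the geometric idea behind snake embeddings~\cite{CDT09}. Our labeling takes the place of the planar embedding of Chen and Deng~\cite{CD09}. In effect it joins points of the diagonal by L-shaped paths, as in~\cite{FGHS23}, and treats the paths as level lines of a height function, which is a familiar device in planar combinatorics. We have not seen the formula~\eqref{eq:height}, or its use modulo a constant to avoid crossing gadgets, elsewhere.

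Among recent papers, Bernasconi et al.~\cite{BCCH26} adapt the sorting construction of~\cite{DFHM24} to an oracle setting, and a preprint of OpenAI~\cite{OAI26} gives a much longer reduction from \eol that establishes a PCP theorem for generalized circuits. Hansen, Li, and Nie~\cite{HLN26} rework the construction of~\cite{DFHM24} to prove hardness under a structural restriction that limits feedback. We know their paper only from its introductory sections. Its gadgets may overlap with Steps~2--4 below, and we claim no priority over it for those steps.

\subsection{Proof Overview}

Consider a square grid of exponential width in which every point has two labels, one saying ``left'' or ``right'' and the other ``down'' or ``up''. We want a circuit that holds a cell of the grid and pushes it to a side of the square whenever all points of the cell agree on a direction. There are two things to arrange.

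\begin{enumerate}
\item \textbf{The cell should only come to rest at the end of a line.}
Place the \eol vertices on a number line, and let $h(x,y)$ be the net flow across position $y$ along the edges that start at or before position $x$. This function changes slowly, but it is a sum of exponentially many terms. If we first replace each edge by eight parallel arcs, then all but three edges contribute a multiple of $8$, so $h \bmod 8$ is easy to compute. We read this residue as a compass direction. Since it turns slowly, the cell can only rest on the boundary. There, flow conservation shows that it rests at the end of a line.

\item \textbf{The circuit must read the cell despite undefined values.}
The two sides of the midpoint of an interval become the same point when the interval is folded in half. So if the first bit of a coordinate is undefined, the remaining bits can still be well defined, provided that they describe the folded position. Repeated folding gives a Gray code with at most one undefined bit. The two coordinates then have at most two undefined bits in total, and a majority of five evaluations tolerates them.
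\end{enumerate}

\section{The \pcircuit Problem}

Nodes take values in $\{0,1,\bot\}$. The values $0$ and $1$ are called \emph{pure}. When an assignment is fixed, we use the name of a node for its value.

\begin{definition}[\pcircuit~\cite{DFHM24}]
An instance consists of a finite set $V$ of nodes and a set of gates. Each gate involves three distinct nodes, each node is an output of exactly one gate, and cycles are allowed. The task is to find an assignment $V \to \{0,1,\bot\}$ that satisfies all gates. There are two types of gate.
\begin{itemize}
\item A \NOR gate has inputs $u,v$ and output $w$. If $u=v=0$, then $w$ must be $1$. If $u=1$ or $v=1$, then $w$ must be $0$.
\item A \PURE gate has input $u$ and outputs $v,w$. At least one of $v,w$ must be pure. If $u$ is pure, then both must equal $u$.
\end{itemize}
\end{definition}

\begin{theorem}[\cite{DFHM24}]\label{thm:main}
\pcircuit is \ppad-complete.
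\end{theorem}

Membership is the routine direction, and we recall the argument of~\cite{DFHM24}. Suppose that a map $F\colon [0,1]^V \to [0,1]^V$ is given by a circuit using $+$, $-$, $\max$, $\min$, rational constants, and multiplication by rational constants. Etessami and Yannakakis~\cite{EY10} showed that finding an exact rational fixed point of such a map is in \ppad. For each \NOR gate put $F_w(t) = 1-\max\{t_u,t_v\}$, and for each \PURE gate put $F_v(t)=\max\{0,2t_u-1\}$ and $F_w(t)=\min\{1,2t_u\}$. Take a fixed point $t$ and replace each entry in $(0,1)$ by $\bot$. The \NOR gates are clearly satisfied. At a \PURE gate we have $t_v=0$ if $t_u\le 1/2$, and $t_w=1$ if $t_u \ge 1/2$, and $t_v=t_w=t_u$ if $t_u\in\{0,1\}$. So we obtain a solution.

\section{\ppad-completeness of \pcircuit}

It remains to prove hardness. We reduce from the problem that defines the class.

\subsection{The \eol Problem}

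\begin{definition}[\eol]
\leavevmode
\begin{description}
\item[Input:] Boolean circuits $S,P\colon\{0,\dots,2^n-1\}\to\{0,\dots,2^n-1\}$. They define a directed graph that has an edge $u\to v$ whenever $u \ne v$, $S(u)=v$, and $P(v)=u$. Vertex $0$ has an outgoing edge and no incoming edge.
\item[Output:] A vertex $v\neq 0$ whose in-degree and out-degree differ.
\end{description}
\end{definition}

All in-degrees and out-degrees in this graph are at most $1$. We write $s = n+|S|+|P|$ for the size of the instance.

\subsection{Reduction from \eol to \pcircuit}

Step~1 defines the labeling of the grid. Steps~2 and~3 build two gadgets, and Step~4 connects them into a \pcircuit instance.

\paragraph{Step 1: Labeling stage.}
Let $M=2^{n+3}$. Give each vertex $v$ the \emph{block} of integers $B_v=\{8v-3,\dots,8v+4\}$, and replace each edge $u\to v$ by the eight \emph{arcs}
\[
(8u+i,\;8v+i), \qquad -3\le i\le 4.
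\]
Every integer is the tail of at most one arc and the head of at most one arc, and all tails and heads are less than $M-1$. Because vertex $0$ is a source, all heads are positive and exactly four arcs have a tail that is at most $0$. For $x,y\in\{0,\dots,M-1\}$ define
\begin{equation}\label{eq:height}
h(x,y)=\sum_{\text{arcs }(a,b)\text{ with } a\le x}\bigl([a\le y]-[b\le y]\bigr),
\end{equation}
where a bracket is $1$ if its condition holds and $0$ otherwise. Let $r(x,y)\in\{0,\dots,7\}$ be the residue of $h(x,y)$ modulo $8$.

\begin{lemma}[Height Lemma]\label{lem:height}
\leavevmode
\begin{enumerate}
\item Changing $x$ or $y$ by $1$ changes $h(x,y)$ by at most $1$.
\item For all $x,y$ we have $r(x,M-1)=0$, $r(x,0)=4$, and $r(0,y)\in\{0,\dots,4\}$.
\item If $r(M-1,y)\in\{1,2,3\}$, then $y\in B_v$ for a solution $v$ of the \eol instance.
\item A Boolean circuit of size $O(s)$ that computes $r$ can be constructed in polynomial time.
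\end{enumerate}
\end{lemma}

\begin{proof}
(1) Increasing $x$ by $1$ adds at most one term to the sum, and this term lies in $\{-1,0,1\}$. Increasing $y$ by $1$ raises at most one term by $1$ (the arc with tail $y+1$) and lowers at most one term by $1$ (the arc with head $y+1$).

(2) For $y=M-1$ every term is $0$. For $y=0$ the four arcs with $a\le 0$ contribute $1$ each, and all others contribute $0$. For $x=0$ only these four arcs are counted, and each contributes $0$ or $1$.

(3) For $x=M-1$ all arcs are counted. Grouping tails and heads by block gives
\[
h(M-1,y)=\sum_v \bigl(\operatorname{outdeg}(v)-\operatorname{indeg}(v)\bigr)\cdot\bigl|\{a\in B_v : a\le y\}\bigr|.
\]
The term of $v$ is a multiple of $8$ unless $y\in B_v$ and the two degrees of $v$ differ. Since the residue is nonzero, $y$ lies in the block of such a vertex $v$. If $v=0$, then $0\le y\le 4$ and the term is $y+4\in\{4,\dots,8\}$, which does not give a residue in $\{1,2,3\}$. Hence $v\neq0$.

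(4) The eight arcs of an edge $u\to v$ all contribute the same amount to $h(x,y)$, unless $x\in B_u$, $y\in B_u$, or $y\in B_v$. So at most three edges matter modulo $8$: the edge leaving vertex $\lfloor (x+3)/8\rfloor$, and the edges leaving and entering vertex $\lfloor (y+3)/8\rfloor$, when these vertices and edges exist. The circuit finds them with a constant number of evaluations of $S$ and $P$, discards repetitions, and adds up the contributions of at most $24$ arcs.
\end{proof}

We give the point $(x,y)$ two labels, which depend only on its residue.
\[
\begin{array}{c|cccccccc}
r(x,y) & 0&1&2&3&4&5&6&7\\ \hline
\lambda_1(x,y) & 1&1&1&1&0&0&0&0\\
\lambda_2(x,y) & 0&0&1&1&1&1&0&0
\end{array}
\]
The label $\lambda_1$ will push $x$, and $\lambda_2$ will push $y$. The value $1$ pushes towards $M-1$, and the value $0$ pushes towards $0$.

\paragraph{Step 2: Voting stage.}
A \emph{gadget} is an acyclic collection of gates attached to given input nodes, in which every other node is new and is an output of exactly one gate. Claims about a gadget refer to any assignment that satisfies its gates. We use two basic constructions.
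\begin{itemize}
\item \emph{Logic.} To obtain $\lnot u$, apply \PURE to $u$ and then \NOR to the two outputs. Put $u\land v=\NOR(\lnot u,\lnot v)$ and $u\lor v=\lnot(\lnot u\land\lnot v)$. These gadgets are correct on pure inputs, so they can evaluate any Boolean circuit on a pure input. Moreover, $u\land v=0$ as soon as one input is $0$, and $u\lor v=1$ as soon as one input is $1$.
\item \emph{Copies.} One copy of $u$ is $u$ itself. To make $k>1$ copies, apply \PURE to $u$, with outputs $v,w$, and take $v$ together with $k-1$ copies of $w$. If $u$ is pure, then all copies equal $u$. In any case at most one copy is $\bot$. This follows by induction, because either $v$ is pure, or $w$ and all of its copies are pure.
\end{itemize}
A \emph{completion} of a word over $\{0,1,\bot\}$ is a word obtained by replacing each $\bot$ with a pure value.

\begin{lemma}[Voting Lemma]\label{lem:vote}
Let $f\colon\{0,1\}^k\to\{0,1\}$, with $k \geq 1$, be computed by a Boolean circuit $C$. There is a gadget $\widehat f$ with $k$ inputs, one output, and $O(k+|C|)$ gates that has the following property. If the input word contains $\bot$ at most twice, and $f$ takes the value $\beta$ on all of its completions, then the output is $\beta$.
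\end{lemma}

\begin{proof}
Make five copies of each input. For $j=1,\dots,5$, evaluate $C$ on the $j$th copies and call the result $c_j$. The output of the gadget is the majority
\[
\bigvee_{1\le i<j<l\le 5} (c_i\land c_j\land c_l).
\]
An input equal to $\bot$ has at most one copy equal to $\bot$. So at least three of the five evaluations read a completion of the input word, and these return $\beta$. If $\beta=1$, the conjunction of these three results is $1$, and so is the output. If $\beta=0$, every conjunction contains one of these three results, so every conjunction is $0$, and so is the output.
\end{proof}

\paragraph{Step 3: Folding stage.}
The \emph{Gray value} $\gamma(w)\in\{0,\dots,2^\ell-1\}$ of a word $w\in\{0,1\}^\ell$ is $0$ if $\ell=0$, and is otherwise given by
\[
\gamma(0w')=\gamma(w'),\qquad \gamma(1w')=2^\ell-1-\gamma(w').
\]
The binary digits of $\gamma(w)$ are the parities of the prefixes of $w$, so $\gamma$ has circuits of size $O(\ell)$. For $w\in\{0,1,\bot\}^\ell$, let $\Gamma(w)$ be the set of Gray values of the completions of $w$.

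\begin{lemma}[Folding Lemma]\label{lem:fold}
For every $\ell\ge0$ there is a gadget with $O(\ell)$ gates, one input $z$, and an output word $w$ of length $\ell$, such that:
\begin{enumerate}
\item $w$ contains $\bot$ at most once, and $\Gamma(w)$ consists of one integer or two consecutive integers;
\item if $z$ is pure, then $w$ is pure and $\gamma(w)=z\cdot(2^\ell-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $\ell$. For $\ell=0$ the empty gadget works. For $\ell\ge1$, make three copies $p_1,p_2,p_3$ of $z$, and use the Voting Lemma to compute
\[
b=\widehat{\MAJ}(p_1,p_2,p_3),\qquad z'=\widehat{\NAE}(p_1,p_2,p_3).
\]
Here \MAJ is the majority of three bits, and \NAE is $1$ exactly when the three bits are not all equal. Attach the gadget for $\ell-1$ to $z'$, call its output $w'$, and let $w=bw'$.

For part~1, recall that at least two of the copies are pure. If two pure copies agree, then \MAJ is constant on the completions, so $b$ is pure. Then $\Gamma(w)$ is either $\Gamma(w')$ or its mirror image, and the claim follows from the one for $w'$. If two pure copies differ, then \NAE is $1$ on all completions, so $z'=1$. By induction $w'$ is pure and $\gamma(w')=2^{\ell-1}-1$. Thus only $b$ can be $\bot$, and $\Gamma(w)\subseteq\{2^{\ell-1}-1,\,2^{\ell-1}\}$.

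For part~2, if $z$ is pure then all three copies equal $z$, so $b=z$ and $z'=0$. By induction $w'$ is pure and $\gamma(w')=0$, which gives $\gamma(w)=z\cdot(2^\ell-1)$.
\end{proof}

\paragraph{Step 4: Feedback stage.}
Create two nodes $z_1,z_2$. Attach to each of them a folding gadget with $\ell=n+3$, and call the output words $w_1,w_2$. For $i=1,2$, define a Boolean function on pairs of $(n+3)$-bit words by
\[
f_i(p,q)=\lambda_i\bigl(\gamma(p),\gamma(q)\bigr).
\]
Attach the gadget $\widehat{f_i}$ to $(w_1,w_2)$, using $z_i$ as its output node.

This completes the instance. Every node, including $z_1$ and $z_2$, is an output of exactly one gate. The three nodes of each gate are distinct, because each \NOR gate reads two different new nodes. By part~4 of the Height Lemma, the instance has $O(s)$ gates and can be built in polynomial time.

\paragraph{Correctness.}
Fix any solution of the instance, and let $X=\Gamma(w_1)$ and $Y=\Gamma(w_2)$. The pair $(w_1,w_2)$ contains $\bot$ at most twice, and its completions encode exactly the points of the cell $X\times Y$. So if $\lambda_i$ is constant on the cell, then $z_i$ equals that constant by the Voting Lemma. Part~2 of the Folding Lemma now gives, for $\beta\in\{0,1\}$,
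\begin{equation}\label{eq:push}
\begin{aligned}
\lambda_1\equiv\beta \text{ on } X\times Y &\implies X=\{\beta(M-1)\},\\
\lambda_2\equiv\beta \text{ on } X\times Y &\implies Y=\{\beta(M-1)\}.
\end{aligned}
\end{equation}

\begin{lemma}[Solution Lemma]\label{lem:solution}
Some $y\in Y$ lies in the block of a solution of the \eol instance.
\end{lemma}

\begin{proof}
We first show that $\lambda_2$ takes both values on the cell, using~\eqref{eq:push} and part~2 of the Height Lemma. If $\lambda_2\equiv1$, then $Y=\{M-1\}$, where $r=0$ and hence $\lambda_2=0$. If $\lambda_2\equiv0$, then $Y=\{0\}$, where $r=4$ and hence $\lambda_2=1$. Both are contradictions.

Any two points of the cell are at most two unit steps apart. By part~1 of the Height Lemma, the values of $h$ on the cell lie among three consecutive integers. The only triples of consecutive residues on which $\lambda_2$ is not constant are
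\[
\{0,1,2\},\quad \{1,2,3\},\quad \{4,5,6\},\quad \{5,6,7\}.
\]
This leaves two cases.
\begin{itemize}
\item \emph{All residues on the cell lie in $\{4,5,6,7\}$.} Then $\lambda_1\equiv0$, so $X=\{0\}$. A point of the cell with $\lambda_2=0$ has $r(0,y)\in\{6,7\}$. This contradicts part~2 of the Height Lemma.
\item \emph{All residues on the cell lie in $\{0,1,2,3\}$.} Then $\lambda_1\equiv1$, so $X=\{M-1\}$. A point of the cell with $\lambda_2=1$ has $r(M-1,y)\in\{2,3\}$. By part~3 of the Height Lemma, $y$ lies in the block of a solution. \qedhere
\end{itemize}
\end{proof}

To recover a solution of \eol, we compute the at most two elements $y$ of $Y$ and test $\lfloor(y+3)/8\rfloor$ for each of them. This takes polynomial time, and Theorem~\ref{thm:main} follows.

\begin{thebibliography}{DFHM24}
\small

\bibitem[BCCH26]{BCCH26}
M.~Bernasconi, M.~Castiglioni, A.~Celli, and A.~Hollender.
Min-max optimization requires exponentially many queries.
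arXiv:2605.13806, 2026.

\bibitem[CD09]{CD09}
X.~Chen and X.~Deng.
On the complexity of 2D discrete fixed point problem.
\emph{Theoretical Computer Science}, 410(44):4448--4456, 2009.

\bibitem[CDT09]{CDT09}
X.~Chen, X.~Deng, and S.-H.~Teng.
Settling the complexity of computing two-player Nash equilibria.
\emph{Journal of the ACM}, 56(3), 2009.

\bibitem[DFHM24]{DFHM24}
A.~Deligkas, J.~Fearnley, A.~Hollender, and T.~Melissourgos.
Pure-Circuit: Tight inapproximability for PPAD.
\emph{Journal of the ACM}, 71(5), 2024. arXiv:2209.15149.

\bibitem[DGP09]{DGP09}
C.~Daskalakis, P.~W.~Goldberg, and C.~H.~Papadimitriou.
The complexity of computing a Nash equilibrium.
\emph{SIAM Journal on Computing}, 39(1):195--259, 2009.

\bibitem[DSZ21]{DSZ21}
C.~Daskalakis, S.~Skoulakis, and M.~Zampetakis.
The complexity of constrained min-max optimization.
In \emph{STOC}, 2021.

\bibitem[EY10]{EY10}
K.~Etessami and M.~Yannakakis.
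On the complexity of Nash equilibria and other fixed points.
\emph{SIAM Journal on Computing}, 39(6):2531--2597, 2010.

\bibitem[FFL18]{FFL18}
S.~Friedrichs, M.~F\"ugger, and C.~Lenzen.
Metastability-containing circuits.
\emph{IEEE Transactions on Computers}, 67(8):1167--1183, 2018.

\bibitem[FGHS23]{FGHS23}
J.~Fearnley, P.~W.~Goldberg, A.~Hollender, and R.~Savani.
The complexity of gradient descent: CLS $=$ PPAD $\cap$ PLS.
\emph{Journal of the ACM}, 70(1), 2023.

\bibitem[HLN26]{HLN26}
K.~A.~Hansen, Y.~Li, and X.~Nie.
Complexity of autobidding equilibria in GSP sponsored shopping.
arXiv:2610.13716, 2026.

\bibitem[IKL$^+$19]{IKL19}
C.~Ikenmeyer, B.~Komarath, C.~Lenzen, V.~Lysikov, A.~Mokhov, and K.~Sreenivasaiah.
On the complexity of hazard-free circuits.
\emph{Journal of the ACM}, 66(4), 2019. arXiv:1711.01904.

\bibitem[Ope26]{OAI26}
OpenAI.
The PCP-for-PPAD conjecture: a quasilinear reduction.
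Preprint, \url{https://github.com/openai/math}, September 2026.

\bibitem[Pap94]{Pap94}
C.~H.~Papadimitriou.
On the complexity of the parity argument and other inefficient proofs of existence.
\emph{Journal of Computer and System Sciences}, 48(3):498--532, 1994.

\bibitem[Rub16]{Rub16}
A.~Rubinstein.
Settling the complexity of computing approximate two-player Nash equilibria.
In \emph{FOCS}, 2016.

\bibitem[Rub18]{Rub18}
A.~Rubinstein.
Inapproximability of Nash equilibrium.
\emph{SIAM Journal on Computing}, 47(3):917--959, 2018.

\bibitem[Tsu02]{Tsu02}
H.~Tsuiki.
Real number computation through Gray code embedding.
\emph{Theoretical Computer Science}, 284(2):467--485, 2002.

\end{thebibliography}

\end{document}
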